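# Unique continuation from rough boundaries for the spectral fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary behaviour of solutions to Schrödinger equations for the spectral fractional Laplacian, with no smoothness assumption on the domain or on the potential. Suppose that the complement of the domain has positive density at the boundary, as it does for every Lipschitz domain and for many fractal ones. We show that, along any open piece of the boundary, a nontrivial solution has an average vanishing order which is an odd integer. Consequently, it cannot vanish to infinite order at almost every point of the piece. In Lipschitz domains we identify the blow-up profile at almost every boundary point. In place of a monotonicity formula, the proof uses the lateral flux of the extension, viewed as a holomorphic function of the extension variable.

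## 1. Introduction and statement of the main results

This paper concerns the behaviour near $\partial\Omega$ of the solutions to
$$(-\Delta)^s u=hu\quad\text{in }\Omega,\tag{1.1}$$
where $s\in(0,1)$, $\Omega\subset\mathbb R^N$ is bounded, open and connected, $N\ge2$, and $(-\Delta)^s$ is the spectral fractional Laplacian. We classify vanishing orders and prove unique continuation from the boundary when neither $\partial\Omega$ nor $h$ is smooth.

Unique continuation from interior points for fractional equations is treated in [11, 15, 16, 21]. The boundary problem for (1.1) was addressed by De Luca, Felli and Siclari [7]. They proved that, at a $C^{1,1}$ boundary point and for $h\in W^{1,\frac N{2s}+\varepsilon}$, a nontrivial solution has a finite, integer vanishing order. Neumann and Robin conditions on $C^{1,1}$ domains are considered in [10], and the restricted fractional Laplacian at smooth and conical points in [8, 9]. These boundary results rest on Almgren-type monotonicity formulas, which need a boundary that can be straightened or has a conical structure. We know of no previous result for (1.1) in general Lipschitz domains.

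For a harmonic function, vanishing of the Cauchy data on an open piece of a Lipschitz boundary gives uniqueness at once, by extending the function by zero. Finer statements are known for Dini domains, convex domains and small Lipschitz constants [1, 2, 20]. For (1.1), the case of an open piece is already difficult. No finite amount of Cauchy data determines the solution, even on a flat boundary (Remark 1.5). Moreover, the extension of $u$ to the cylinder $\Omega\times(0,\infty)$ is known to be small only near the edge $\partial\Omega\times\{0\}$, and cannot be continued by zero across the lateral surface.

Let $A$ be the Dirichlet Laplacian, with form domain $H^1_0(\Omega)$. Then $(-\Delta)^s=A^s$, and $\mathbb H^s(\Omega)=D(A^{s/2})$ embeds into $L^{2N/(N-2s)}(\Omega)$ by heat kernel domination. We assume
$$h\in L^{N/s}(\Omega).\tag{1.2}$$
By the Sobolev embedding, this class contains the one in [7]. If $u\in\mathbb H^s(\Omega)$ is a weak solution to (1.1), then $hu\in L^2(\Omega)$ and $u=A^{-s}(hu)$.

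Fix $x_0\in\partial\Omega$ and $R>0$, and set
$$B_\rho=B_\rho(x_0),\qquad \Sigma_\rho=\partial\Omega\cap B_\rho,\qquad\Sigma=\Sigma_R,\qquad d(x)=\operatorname{dist}(x,\partial\Omega).$$
We need only the following local form of the equation:
$$u=A^{-s}f,\qquad f\in L^2(\Omega),\qquad |f|\le|h||u|\ \text{ a.e. in }\Omega\cap B_R.\tag{1.3}$$
Both $u$ and $f$ are extended by zero outside $\Omega$. Our only geometric assumption is that, for some $c_0>0$,
$$|B_r(p)\setminus\Omega|\ge c_0r^N\quad\text{for all }p\in\Sigma,\ r>0.\tag{1.4}$$
It holds for all Lipschitz and NTA domains, for instance the Koch snowflake. The size of $u$ near $\Sigma$ is measured by
$$H_\rho(r)=\int_{\{x\in\Omega\cap B_\rho:\ d(x)<r\}}|u|\,dx.$$

**Theorem 1.1.** *Assume (1.2)–(1.4) and $u\not\equiv0$. There exists an odd integer $m\ge1$ with the following properties.*

*(i) For every $\rho<R$ sufficiently close to $R$ there is $C_\rho>0$ such that*
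$$C_\rho^{-1}r^{m+1}\le H_\rho(r)\le C_\rho r^{m+1}\quad\text{for }0<r\le1.$$

*(ii) The set of points $p\in\Sigma$ at which*
$$\limsup_{r\to0^+}\,r^{-N-m-2}\int_{B_r(p)}|u|\,dx=+\infty$$
*has positive harmonic measure.*

The integer $m$ depends on $u$ and on the ball. Thus the integrality of the order found in [7] persists on average, whatever the dimension of the boundary. On Lipschitz boundaries it also persists pointwise almost everywhere.

**Theorem 1.2.** *In the setting of Theorem 1.1, let $\Omega$ be Lipschitz, with inner unit normal $\mathbf n$. For $\mathcal H^{N-1}$-a.e. $p\in\Sigma$ there is $a(p)\in\mathbb R$ such that*
$$\lambda^{-m}u(p+\lambda y)\to a(p)\,\big(y\cdot\mathbf n(p)\big)_+^m\quad\text{in }L^1_{\rm loc}(\mathbb R^N)\text{ as }\lambda\to0^+.$$
*Moreover, $a\ne0$ on a subset of $\Sigma$ of positive surface measure.*

We say that $u$ vanishes to infinite order at $p$ if $\int_{B_r(p)}|u|=O(r^j)$ for every $j$.

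**Corollary 1.3.** *Assume (1.2)–(1.4). If $u$ vanishes to infinite order at almost every point of $\Sigma$ with respect to harmonic measure, then $u\equiv0$ in $\Omega$. In a Lipschitz domain, harmonic measure can be replaced by surface measure.*

The main step towards these results needs no geometric assumption.

**Theorem 1.4.** *Let $\Omega$ be any bounded domain and assume (1.2)–(1.3). If $H_R(r)\le Ce^{-c\log^2r}$ for some $C,c>0$ and all $0<r\le1$, then $u\equiv0$ in $\Omega$.*

**Remark 1.5.** The order $m$ can be arbitrarily large. Take $\Omega=(0,\pi)^N$ and $f=\phi(x_N)\prod_{i<N}\sin x_i$, with $\phi\in C_c^\infty(0,\pi)$. Then $u=v(x_N)\prod_{i<N}\sin x_i$, where $v$ has a smooth odd extension. Finitely many linear conditions on $\phi\not\equiv0$ make $v$ vanish at $0$ to any prescribed order. Near the face $\{x_N=0\}$, (1.3) holds with $h=0$.

We do not prove unique continuation from a single prescribed point of a rough boundary, or from a set that merely has positive measure. For constant $h$, these are questions about Dirichlet eigenfunctions of the Laplacian. They are of the same kind as Lin's problem [14], which is reported in [4] as open for large Lipschitz constants.

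The proof represents $u$ as a Riesz potential of $f$ and of the flux $g(z)$ of the extension through the lateral surface at height $z$. The flux has a Taylor expansion in $z^2$, whose first nonzero coefficient determines $m$. If all coefficients vanish, we alternate two estimates. A Carleman inequality in the whole space shows that $u$ is as small as the flux. The Phragmén–Lindelöf principle in $z$ shows that the flux is exponentially smaller than $u$.

Some ingredients are borrowed. The definition of $g$ is modelled on the extension formula of Stinga and Torrea [19]. Truncated Riesz kernels go back to Jerison, Kenig and Stein [13], and were applied to fractional equations by Seo [17] and Prasad [15]. We cancel Taylor polynomials as in [15]. The final passage from an open set to all of $\Omega$ is the heat semigroup argument of Ghosh and Uhlmann [12].

Section 2 contains the representation formula. In Section 3 we expand the flux and obtain a dichotomy for the vanishing order. Section 4 establishes a Carleman inequality on boundary layers, which is used in Section 5 to exclude infinite order. The main results are proved in Section 6, and Appendix A contains a multiplier estimate.

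## 2. Notations and preliminaries

We assume (1.2)–(1.3) throughout. After a dilation, $R\le1$ and $\operatorname{diam}\Omega\le1$. Constants $C,c$ may depend on $N,s,\Omega,R,u,f,h$, but not on the radii, exponents or iteration indices introduced below, unless this is indicated. Whenever $0<\rho'<\rho\le R$ appear together, we write $\eta=\rho-\rho'$. The total variation of a measure on $\Sigma_\rho$ is denoted by $\|\cdot\|_\rho$.

Define $F_\rho(r)$ like $H_\rho(r)$, with $f$ in place of $u$, and let
$$I_\rho(b)=\int_{\Omega\cap B_\rho}|f|\,d^{-b}dx.$$
For $b>0$ we have $I_\rho(b)=b\int_0^\infty r^{-b-1}F_\rho(r)\,dr$. Set $\ell=N/(N-s)\in(1,2)$. By Hölder's inequality, if $B_r(p)\subset B_R$, then
$$\int_{B_r(p)}(|u|+r^s|f|)\,dx\le Cr^s\|u\|_{L^\ell(B_r(p))}.\tag{2.1}$$

Let $X_t$ be Brownian motion with generator $\Delta$, let $G_t$ be its Gaussian kernel, and let $T$ be its exit time from $\Omega$. The semigroup of the killed process is $e^{-tA}$, see [5]. For $\phi\in L^1(\Omega)$, define a signed measure on $\partial\Omega\times(0,\infty)$ by
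$$\Theta_\phi(E)=\int_\Omega\phi(x)\,\mathbb P_x\big((X_T,T)\in E\big)\,dx.$$

**Lemma 2.1.** *Let $S\subset\partial\Omega$ be a Borel set and $d_S=\operatorname{dist}(\cdot,S)$. For $t>0$ and $b\ge0$,*
$$|\Theta_\phi|(S\times(0,t))\le C\int|\phi|\,e^{-d_S^2/8t}dx,\tag{2.2}$$
$$\int_{S\times(0,\infty)}(4t)^{-b/2}d|\Theta_\phi|\le C\,\Gamma\big(\tfrac{N+b}2\big)\int|\phi|\,d_S^{-b}dx.\tag{2.3}$$

*Proof.* By Lévy's maximal inequality,
$$\mathbb P_x(X_T\in S,\ T\le t)\le2\,\mathbb P_x\big(|X_t-x|\ge d_S(x)\big)=2\,\mathbb P\big(\xi\ge d_S(x)^2/4t\big),$$
where $\xi$ has the Gamma distribution with parameter $N/2$. Both estimates follow, since $\mathbb P(\xi\ge y)\le Ce^{-y/2}$ and $\mathbb E\,\xi^{b/2}=\Gamma(\frac{N+b}2)/\Gamma(\frac N2)$. ∎

For $z>0$, the *flux* is the signed measure on $\partial\Omega$ given by
$$g(z)(S)=\int_{S\times(0,\infty)}t^{s-1}e^{-z^2/4t}\,d\Theta_f.$$
We write $Z=(x,z)\in\mathbb R^N\times[0,\infty)$ and identify $y\in\mathbb R^N$ with $(y,0)$. Set
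$$K(y,Z)=\frac1{\Gamma(s)}\int_0^\infty\sigma^{s-1}G_\sigma(y-x)e^{-z^2/4\sigma}d\sigma=\kappa\,|y-Z|^{2s-N}.$$

**Proposition 2.2.** *Let $c_s=2^{2s-1}/\Gamma(1-s)$ and*
$$\nu=f\,dx\otimes\delta_{z=0}-c_s\,z^{1-2s}g(z)(dx)\,dz.$$
*Then $\nu$ has total variation at most $2\|f\|_{L^1}$, and*
$$u(y)=\int K(y,Z)\,d\nu(Z)\quad\text{for a.e. }y\in\mathbb R^N.\tag{2.4}$$

*Proof.* The bound follows from $c_s\int_0^\infty z^{1-2s}t^{s-1}e^{-z^2/4t}dz=1$. By the strong Markov property, the zero extension of $e^{-\tau A}f$ equals
$$G_\tau*f-\int_{\{t<\tau\}}G_{\tau-t}(\cdot-p)\,d\Theta_f(p,t).$$
Multiply by $\tau^{s-1}/\Gamma(s)$ and integrate in $\tau$. In the second term, put $\tau=t+\sigma$ and use
$$(t+\sigma)^{s-1}=c_s\,t^{s-1}\sigma^{s-1}\int_0^\infty z^{1-2s}e^{-z^2/4t}e^{-z^2/4\sigma}dz.$$
This gives (2.4). Fubini's theorem applies because, with $|f|$ in place of $f$, the second term is dominated by the first. ∎

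For $n\ge1$, let $K_n(y,Z)$ be $K(y,Z)$ minus its Taylor polynomial of degree $n-1$ at $y=0$. By the generating function of the Gegenbauer polynomials, the term of degree $j$ is bounded by $C(1+j)^N|y|^j|Z|^{2s-N-j}$. Hence
$$|K_n(y,Z)|\le Cn^N|Z|^{2s-N}\Big(\frac{|y|}{|Z|}\Big)^n\Big(1-\frac{|y|}{|Z|}\Big)^{-N-1}\quad\text{if }|y|<|Z|,\tag{2.5}$$
$$|K_n(y,Z)|\le K(y,Z)+Cn^{N+1}|Z|^{2s-N}\max\Big\{1,\frac{|y|}{|Z|}\Big\}^{n-1}\quad\text{for all }y.\tag{2.6}$$

## 3. The flux and the vanishing order

Whenever the integral converges absolutely, define
$$\mu_j(S)=\int_{S\times(0,\infty)}t^{s-1-j}\,d\Theta_f,\qquad j=0,1,\dots$$
These measures are absolutely continuous with respect to harmonic measure, by Harnack's inequality. Let $\mathcal S=\{z\in\mathbb C\setminus\{0\}:|\arg z|\le\pi/4\}$.

**Lemma 3.1.** *Let $b\ge0$, $\beta=b/2+s-1$, $\rho'<\rho\le R$ and $I_\rho(b)<\infty$. Then $\mu_j$ is a finite measure on $\Sigma_{\rho'}$ for $j\le\beta$, and for $z>0$*
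$$\Big\|g(z)-\sum_{0\le j<\beta}\frac{(-z^2/4)^j}{j!}\mu_j\Big\|_{\rho'}\le C(1+b)^N\big(I_\rho(b)+\eta^{-b}\big)|z|^{2\beta}.\tag{3.1}$$
*If $\beta\ge0$, then $g(z)|_{\Sigma_{\rho'}}$ extends to a bounded continuous function on $\mathcal S$, holomorphic in the interior, and (3.1) holds on $\mathcal S$.*

*Proof.* By (2.3),
$$\int_{\Sigma_{\rho'}\times(0,\infty)}(4t)^{-b/2}d|\Theta_f|\le C\,\Gamma\big(\tfrac{N+b}2\big)\big(I_\rho(b)+\eta^{-b}\big).\tag{3.2}$$
This gives the finiteness of $\mu_j$ and, for $\beta\ge0$, the extension of $g$. For $\operatorname{Re}w\ge0$ and $\beta\ge0$, interpolating between two consecutive Taylor remainder bounds gives
$$\Big|e^{-w}-\sum_{0\le j<\beta}\frac{(-w)^j}{j!}\Big|\le\frac{C|w|^\beta}{\Gamma(\beta+1)}.$$
The same bound holds for $w>0$ and $s-1\le\beta<0$, since then $e^{-w}\le w^\beta$. Take $w=z^2/4t$, multiply by $t^{s-1}$ and integrate. Since $s-1-\beta=-b/2$, (3.1) follows from (3.2). ∎

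We call $b$ *admissible* if $I_\rho(b)<\infty$ for every $\rho<R$. The next lemma shows that the first nonzero coefficient $\mu_k$ is detected by $u$.

**Lemma 3.2.** *Suppose that $2k+2-3s/2$ is admissible and that $\mu_j=0$ on $\Sigma$ for $j<k$. There is $\gamma_k\neq0$ such that, for $\rho<R$, Borel sets $S\subset\Sigma_\rho$ and $t>0$,*
$$\big|\Theta_u(S\times(0,t))-\gamma_k\,t^{k+1}\mu_k(S)\big|\le C_{\rho,k}\,t^{k+1+s/4}.\tag{3.3}$$
*In particular, if $\int_{\{d_S<r\}}|u|=o(r^{2k+2})$ as $r\to0^+$, then $\mu_k|_S=0$.*

*Proof.* The Markov property gives $\Theta_{e^{-\sigma A}f}(S\times(0,t))=\Theta_f(S\times(\sigma,\sigma+t))$. Integrating against $\sigma^{s-1}/\Gamma(s)$, we find
$$\Theta_u(S\times(0,t))=\frac1{\Gamma(s+1)}\int_{S\times(0,\infty)}\big(\tau^s-(\tau-t)_+^s\big)\,d\Theta_f(p,\tau).$$
Uniformly in $x>0$,
$$1-(1-x)_+^s=\sum_{j=0}^k(-1)^j\binom s{j+1}x^{j+1}+O(x^{k+1+s/4}),$$
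and none of the binomial coefficients is zero. Taking $x=t/\tau$ and using (3.2), we obtain (3.3).

Under the last assumption, (2.2) gives $|\Theta_u|(S\times(0,t))=o(t^{k+1})$. Applying (3.3) to every Borel subset of $S$ yields $\mu_k|_S=0$. ∎

The geometric assumption enters only through the following estimate.

**Lemma 3.3.** *Assume (1.4). For $p\in\Sigma$, $r>0$ and $n\ge1$,*
$$r^s\|u\|_{L^\ell(B_r(p))}\le C^nr^{2s}\int\min\Big\{1,\frac r{|Z-p|}\Big\}^{N-2s+n}d|\nu|(Z).\tag{3.4}$$

*Proof.* Translate $p$ to the origin. By (2.4), on $B_r(0)$ we have $u=Q+v$, where $Q$ is a polynomial of degree less than $n$ and
$$v=\int_{\{|Z|<2r\}}K\,d\nu+\int_{\{|Z|\ge2r\}}K_n\,d\nu.$$
Since $\|K(\cdot,Z)\|_{L^\ell(B_r(0))}\le Cr^s$, Minkowski's inequality and (2.5) show that $v$ satisfies (3.4).

On $B_r(0)\setminus\Omega$ we have $Q=-v$ a.e. By (1.4) and Chebyshev's inequality, $|Q|\le Cr^{-N/\ell}\|v\|_{L^\ell(B_r(0))}$ on a set $E\subset B_r(0)$ of measure at least $c_0r^N/2$. The Remez inequality [3] states that
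$$\sup_{B_r(0)}|Q|\le\big(4N|B_r(0)|/|E|\big)^{\deg Q}\sup_E|Q|.$$
Hence $Q$ also satisfies (3.4). ∎

**Lemma 3.4.** *Assume (1.4). Let $b=0$ or $b\ge\min\{s/2,2-2s\}$, and let $\rho'<\rho\le R$. Suppose that $I_\rho(b)<\infty$ and that $\mu_j=0$ on $\Sigma_\rho$ for $j<b/2+s-1$. Put $M=I_\rho(b)+\eta^{-b-2}$. Then, for $0<r\le1$,*
$$H_{\rho'}(r)+r^sF_{\rho'}(r)\le C^{1+b}Mr^{b+2s},\qquad I_{\rho'}(b+s/2)\le C^{1+b}M.\tag{3.5}$$

*Proof.* The second bound follows from the first by integration. The first is trivial for $r>\eta/8$, so let $r\le\eta/8$.

Set $\rho_1=\rho'+\eta/2$ and $e(Z)=\max\{d(x),z\}$. By the definition of $\nu$ and (3.1),
$$|\nu|\big(\{x\in B_{\rho_1},\ e(Z)<\sigma\}\big)\le C^{1+b}M\sigma^b\quad\text{for all }\sigma>0.\tag{3.6}$$
For $b=0$, this is just the bound on the total variation.

Let $\{p_i\}$ be a maximal $r$-separated subset of $\Sigma_{\rho'+r}$. The balls $B_{2r}(p_i)$ lie in $B_R$ and cover $\Omega\cap B_{\rho'}\cap\{d<r\}$. Apply (2.1) and (3.4) on each of them, with $n=\lceil b\rceil+3$. If $D(Z)=\min_i|Z-p_i|$, counting the points $p_i$ in dyadic shells gives
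$$\sum_i\min\Big\{1,\frac{2r}{|Z-p_i|}\Big\}^{N-2s+n}\le C^{1+b}\min\Big\{1,\frac r{D(Z)}\Big\}^{b+1}.$$
We always have $D\ge e$, and $D\ge\eta/4$ when $x\notin B_{\rho_1}$. By (3.6), the integral of the right-hand side with respect to $|\nu|$ is at most $C^{1+b}Mr^b$. This proves (3.5). ∎

**Proposition 3.5.** *Assume (1.4). One of the following alternatives holds.*

*(a) For some $k\ge0$, the hypotheses of Lemma 3.2 are satisfied, $\mu_k\ne0$ on $\Sigma$, and $H_\rho(r)\le C_\rho r^{2k+2}$ for all $\rho<R$ and $r>0$.*

*(b) $H_{R/2}(r)\le Ce^{-c\log^2r}$ for $0<r\le1$.*

*Proof.* The exponent $0$ is admissible. By Lemma 3.4, the exponents $b=is/2$ are successively admissible until we meet a nonzero $\mu_j$ with $j<b/2+s-1$.

If this happens, let $k$ be the least such index. Then $2k+2-2s$ is admissible, and Lemma 3.4 with this exponent gives (a).

Otherwise all $\mu_j$ vanish. Apply (3.5) with $b=is/2$ along the radii $\rho_i=\frac R2(1+\frac1{i+1})$. By induction, $I_{\rho_i}(is/2)\le C^{(i+1)^2}$, and so
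$$H_{R/2}(r)\le C^{(i+1)^2}r^{is/2}\quad\text{for every }i.$$
Choosing $i$ to be a small multiple of $\log(1/r)$ gives (b). ∎

## 4. A Carleman inequality on boundary layers

Set $P=2N/(N-s)$ and $P'=2N/(N+s)$, so that $1/P'-1/P=s/N$. For $n\ge1$, put
$$q=n-\tfrac12,\qquad\tau=q+N/P.$$
The following estimate is a subcritical variant of [15, Proposition 4.2], which is stated there for $N\ge3$. We give a short proof, valid for $N\geq2$, in Appendix A.

**Proposition 4.1.** *There is $C_0=C_0(N,s)$ such that, for all $n\ge1$,*
$$\Big\||y|^{-\tau}\int_{\mathbb R^N}K_n(y,x)\phi(x)\,dx\Big\|_{L^P(\mathbb R^N)}\le C_0\big\||x|^{s-\tau}\phi\big\|_{L^{P'}(\mathbb R^N)}.\tag{4.1}$$

We also need a bound for a single source $Z=(x,z)$ with $z>0$:
$$\big\||y|^{-\tau}K_n(y,Z)\big\|_{L^P(\mathbb R^N)}\le Cn^C|Z|^{-q}z^{2s-N}.\tag{4.2}$$
To see this, scale to $|Z|=1$. For $|y|\le n/(n+1)$, (2.5) bounds the function by $Cn^C|y|^{1/2-N/P}$. For the remaining $y$, (2.6) and $K\le\kappa z^{2s-N}$ bound it by $Cn^Cz^{2s-N}|y|^{-1/2-N/P}$.

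**For the rest of this section and in Section 5, $\Omega$ is arbitrary and $u$ satisfies the hypothesis of Theorem 1.4.** Reducing $R$, we may assume that
$$C_0\|h\|_{L^{N/s}(\Omega\cap B_R)}\le\tfrac12.\tag{4.3}$$
Hölder's inequality and interpolation of $L^\ell$ between $L^1$ and $L^2$ give, with a smaller $c$,
$$F_R(r)\le Ce^{-c\log^2r}\quad\text{for }0<r\le1.\tag{4.4}$$
Thus every $b$ is admissible. By Lemma 3.2 and induction, all $\mu_j$ vanish on $\Sigma$. Lemma 3.1 then becomes
$$\|g(z)\|_{\rho'}\le Cb^N\big(I_\rho(b)+\eta^{-b}\big)|z|^{b+2s-2}\qquad(b\ge2,\ z\in\mathcal S).\tag{4.5}$$

**Proposition 4.2.** *Let $\rho'<\rho<R$, $0<r\le1$, and let $q=n-\frac12\ge N+1$. Then*
$$H_{\rho'}(r)+r^sF_{\rho'}(r)\le Cq^C\bigg[\int_0^\infty\Big(\Big(\frac rz\Big)^q+\Big(\frac rz\Big)^{q+N}\Big)z\,\|g(z)\|_\rho\,dz+\eta^{-N}\Big(\frac{8r}\eta\Big)^q\bigg].\tag{4.6}$$

*Proof.* We may assume $r\le\eta/8$. Set $\delta=\eta/4$, fix $p\in\Sigma_{\rho'+r}$, and translate $p$ to the origin. By (4.4) and (4.5), all negative powers of $|Z|$ are $|\nu|$-integrable. Hence
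$$u=Q+\int K_n\,d\nu$$
for a polynomial $Q$ of degree less than $n$. The quantity
$$Y=\big\||y|^{-\tau}u\big\|_{L^P(B_\delta(0))}$$
is finite, by the decay of $H_R$ and interpolation between $L^1$ and $L^{2N/(N-2s)}$.

Split $\nu=\nu_1+\nu_2+\nu_3$, where $\nu_1$ is the part on $\{z=0\}$, $\nu_2$ is the part on $\Sigma_\rho\times(0,\infty)$, and $\nu_3$ is the rest. We estimate the three contributions to $\int K_n\,d\nu$ in the norm defining $Y$.

- By (4.1), Hölder's inequality and (4.3), the contribution of $\nu_1$ is at most $Y/2+C\delta^{-\tau}$.
- By (4.2), that of $\nu_2$ is at most $Cn^C\int|Z|^{-q}z^{2s-N}d|\nu_2|$, which is finite by (4.5).
- On the support of $\nu_3$ we have $|Z|\ge2\delta$. By (2.5), its contribution is at most $Cn^N\delta^{-q-N}$.

It follows that $|y|^{-\tau}Q\in L^P(B_\delta(0))$. Since $\deg Q<n$, this forces $Q=0$. Absorbing $Y/2$ and returning to the original coordinates, we obtain
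$$Y\le Cn^C\Big[\int|Z-p|^{-q}z^{2s-N}d|\nu_2|+\delta^{-q-N}\Big].$$
Let $r'=r(1+1/n)\le\delta$. By (2.1) and Hölder's inequality,
$$\int_{B_{r'}(p)}(|u|+r^s|f|)\,dx\le Cr^{q+N}Y.$$

Now let $p$ run through a maximal $(r/n)$-separated subset $\{p_i\}$ of $\Sigma_{\rho'+r}$. It has at most $C(n/r)^N$ elements, and the balls $B_{r'}(p_i)$ cover $\Omega\cap B_{\rho'}\cap\{d<r\}$. Counting in dyadic shells gives
$$\sum_i|Z-p_i|^{-q}\le Cz^{-q}(1+nz/r)^N.$$
Summing over $i$ and recalling the definition of $\nu$, we obtain (4.6). ∎

## 5. Exclusion of infinite order

We first improve (4.4) to a stretched exponential bound.

**Proposition 5.1.** *There is $\varepsilon\in(0,1)$ such that $F_{R/2}(r)\le C\exp(-r^{-\varepsilon})$ for $0<r\le1$.*

*Proof.* Let $\rho'<\rho<R$ and $q\ge N+4$. Apply (4.6) and (4.5), with the intermediate radius $\rho'+\eta/2$. In (4.5) take $b=q+N$ when $z\le r$, and $b=q-2$ when $z>r$. This gives
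$$F_{\rho'}(r)\le Cq^Cr^s\max_{b\in\{q-2,\,q+N\}}r^b\Big(I_\rho(b)+(16/\eta)^{b+N+2}\Big).\tag{5.1}$$

Suppose that, for some $a\ge N+4$ and $M\geq1$,
$$F_\rho(r)\le Mr^ae^{-c\log^2r}\quad\text{for }0<r\le1.\tag{5.2}$$
Then $I_\rho(b)\le CMb\,e^{(b-a)^2/4c}$. By Young's inequality,
$$(16/\eta)^{b+N+2}\le M_\eta\,e^{(b-a)^2/4c},\qquad M_\eta=(16/\eta)^{a+N+2}e^{c\log^2(16/\eta)}.$$
Write $r=e^{-t}$ and choose $q\in[a+2ct,\,a+2ct+1)$. For both values of $b$ in (5.1),
$$r^be^{(b-a)^2/4c}=r^ae^{-ct^2}e^{(b-a-2ct)^2/4c}\le Cr^ae^{-ct^2}.$$
Moreover $q^Cr^{s/2}\le Ca^C$. Therefore (5.2) holds on $B_{\rho'}$, with the same $c$, with $a+s/2$ in place of $a$, and with $Ca^C(M+M_\eta)$ in place of $M$.

By (4.4), after reducing $c$ once, we can start from $a=N+4$. Iterating along $\rho_i=\frac R4(2+\frac1{i+1})$, we find
$$F_{R/2}(r)\le(i+2)^{C_1(i+2)}r^{is/2}\quad\text{for all }i\ge0,$$
for some $C_1\geq1$. The choice $i=\lfloor r^{-\varepsilon}\rfloor$ with $\varepsilon=s/(4C_1)$ completes the proof. ∎

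Next we show that a stretched exponential bound improves itself. In the next two statements, constants may also depend on $\varepsilon$ and $\theta$.

**Lemma 5.2.** *Let $\varepsilon>0$, $\theta\in(0,1)$, $\lambda\ge1$, $L\ge0$ and $\rho'<\rho\le R/2$. Suppose that*
$$F_\rho(r)\le\exp(L-\lambda r^{-\varepsilon})\quad\text{for }0<r\le1.\tag{5.3}$$
*Then, for $z\in\mathcal S$,*
$$\|g(z)\|_{\rho'}\le C\exp\big(\max\{L,\lambda\eta^{-\varepsilon}\}-\theta\lambda|z|^{-\varepsilon}\big).$$

*Proof.* Since $F_\rho$ is constant on $[1,\infty)$, (5.3) holds for all $r>0$. Hence
$$I_\rho(b)\le e^L\,\Gamma(1+b/\varepsilon)\,\lambda^{-b/\varepsilon}.$$
Put $x=\lambda|z|^{-\varepsilon}$. If $x\le\max\{1,2/\varepsilon\}$, the claim follows from the boundedness of $\|g(z)\|_{R/2}$ on $\mathcal S$.

Otherwise take $b=\varepsilon x$ in (4.5). With $x_1=\lambda\eta^{-\varepsilon}$, we have
$$|z|^bI_\rho(b)\le e^L\,\Gamma(1+x)x^{-x}\le Cxe^{L-x},\qquad(|z|/\eta)^b=(x_1/x)^x\le e^{x_1-x}.$$
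Finally $|z|^{2s-2}\le x^{2/\varepsilon}$, and powers of $x$ are absorbed on replacing $e^{-x}$ by $e^{-\theta x}$. ∎

**Proposition 5.3.** *Let $\varepsilon\in(0,1)$. There is $\varkappa>1$, depending only on $\varepsilon$, such that, for $\lambda,L,\rho,\rho'$ as in Lemma 5.2, (5.3) implies*
$$F_{\rho'}(r)\le C\eta^{-N}\exp\big(L'-\varkappa\lambda r^{-\varepsilon}\big)\quad\text{for }0<r\le1,\qquad L'=\max\{L,32\lambda\eta^{-\varepsilon}\}.$$

*Proof.* Choose $\theta<1$ so that $\varkappa:=\theta^2/\cos(\pi\varepsilon/4)>1$. Put
$$\lambda'=\frac{\theta\lambda}{\cos(\pi\varepsilon/4)},\qquad\rho_1=\rho'+\frac\eta2.$$
For a Borel function $\psi$ on $\Sigma_{\rho_1}$ with $|\psi|\le1$, consider
$$z\mapsto\exp(\lambda'z^{-\varepsilon})\int\psi\,dg(z).$$
By Lemma 5.2, its modulus is at most $Ce^{L'}$ on the rays $\arg z=\pm\pi/4$. It is bounded at infinity, and it grows at the origin with order $\varepsilon<2$. The Phragmén–Lindelöf principle gives the same bound on $\mathcal S$. Taking the supremum over $\psi$,
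$$\|g(z)\|_{\rho_1}\le C\exp(L'-\lambda'z^{-\varepsilon})\quad\text{for }z>0.\tag{5.4}$$

Let $x=\lambda'r^{-\varepsilon}$, so that $\theta x=\varkappa\lambda r^{-\varepsilon}$. If $\varepsilon x<N+2$ or $16r\ge\eta$, then $x\le L'+C$ and there is nothing to prove. Otherwise apply (4.6), with radii $\rho'<\rho_1$ and $q\in[\varepsilon x,\varepsilon x+1)$. For $q'\in\{q,q+N\}$, the number $\alpha=(q'-2)/\varepsilon$ equals $x+O(1)$. By Stirling's formula,
$$\int_0^\infty\Big(\frac rz\Big)^{q'}z\,e^{-\lambda'z^{-\varepsilon}}dz=\frac{r^2}\varepsilon\,\Gamma(\alpha)x^{-\alpha}\le Ce^{-x}.$$
As in Lemma 5.2, $(16r/\eta)^q\le(16r/\eta)^{\varepsilon x}\le e^{L'-x}$. Since $r^{-s}\le x^{s/\varepsilon}$, (4.6) and (5.4) yield
$$F_{\rho'}(r)\le C\eta^{-N}x^Ce^{L'-x}\le C\eta^{-N}e^{L'-\theta x}.\qquad∎$$

## 6. Proofs of the main results

*Proof of Theorem 1.4.* Starting from Proposition 5.1, iterate Proposition 5.3 along $\rho_i=\frac R4(1+\frac1{i+1})$. At step $i$, (5.3) holds with $\lambda=\varkappa^i$ and $L\le C(i+1)^2\varkappa^i$. Hence
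$$F_{R/4}(r)\le\exp(-\varkappa^i)\quad\text{whenever }r^{-\varepsilon}\ge C(i+1)^2+1.$$
In particular, $F_{R/4}(r)\le C\exp(-r^{-3})$. Lemma 5.2, with exponent $3$, gives
$$\|g(z)\|_{R/8}\le C\exp(-|z|^{-3}/2)\quad\text{on }\mathcal S.$$
For every $M>0$, the function $e^{M/z^2}g(z)|_{\Sigma_{R/8}}$ is therefore bounded on $\mathcal S$. On the two boundary rays its bound does not depend on $M$. Applying the maximum principle and letting $M\to\infty$, we obtain $g(z)=0$ on $\Sigma_{R/8}$.

Letting $q\to\infty$ in (4.6), we conclude that $u=f=0$ in $W=\Omega\cap B_r$ for some $r>0$.

It remains to pass from $W$ to $\Omega$. For $\phi\in C_c^\infty(W)$, let $\Phi(t)=\int_\Omega\phi\,e^{-tA}f\,dx$. Each derivative of $\Phi$ is $O(e^{-c/t})$ as $t\to0^+$, by the Gaussian bound, and decays exponentially as $t\to\infty$. Integration by parts gives, for every $j\ge0$,
$$0=\Gamma(s)\int u\,\Delta^j\phi\,dx=\int_0^\infty t^{s-1}\Phi^{(j)}\,dt=\frac{\Gamma(j+1-s)}{\Gamma(1-s)}\int_0^\infty t^{s-1-j}\Phi\,dt.$$
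Thus $w\mapsto\int_0^\infty e^{-w/t}t^{s-1}\Phi\,dt$, which is holomorphic for $\operatorname{Re}w>-c$, vanishes to infinite order at $0$. By uniqueness for the Laplace transform, $\Phi\equiv0$. So $e^{-tA}f$ vanishes in $W$. Being real analytic in the connected set $\Omega$, it vanishes everywhere. Hence $f=0$ and $u=0$. ∎

*Proof of Theorem 1.1.* Theorem 1.4 rules out alternative (b) of Proposition 3.5. Let $k$ be as in alternative (a), and set $m=2k+1$. The upper bound in (i) is contained in (a).

For the lower bound, choose $\rho'<R$ and $S\subset\Sigma_{\rho'}$ with $\mu_k(S)\ne0$, and let $\rho\in(\rho',R)$. By (3.3), (2.2) and the upper bound, for $L\geq1$ and small $t$,
$$ct^{k+1}\le\int|u|\,e^{-d_S^2/8t}dx\le H_\rho(L\sqrt t)+C_\rho e^{-L^2/16}t^{k+1}+Ce^{-\eta^2/8t}.$$
Fixing $L$ large proves (i).

For (ii), let $\rho<R$ and
$$S_j=\Big\{p\in\Sigma_\rho:\int_{B_r(p)}|u|\le jr^{N+m+2}\text{ for all }r>0\Big\}.$$
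The $r$-neighbourhood of $S_j$ is covered by $Cr^{-N}$ balls of radius $2r$ centred on $S_j$. The integral of $|u|$ over it is therefore $O(r^{m+2})$, and Lemma 3.2 gives $\mu_k|_{S_j}=0$. Hence $\mu_k$ is carried by the set described in (ii). Since $\mu_k$ is nonzero and absolutely continuous with respect to harmonic measure, (ii) follows. ∎

*Proof of Corollary 1.3.* The first assertion follows from Theorem 1.1(ii). In a Lipschitz domain, harmonic measure and surface measure have the same null sets [6]. ∎

*Proof of Theorem 1.2.* By [6], $\mu_k=a_0\,\mathcal H^{N-1}|_\Sigma$ with $a_0\in L^1_{\rm loc}(\Sigma)$. Fix $\rho<R$ and write $\nu=\nu^0+\nu^1$, where
$$\nu^0=-c_s\frac{(-1/4)^k}{k!}\,\mu_k|_{\Sigma_\rho}\otimes z^{2k+1-2s}\mathbf 1_{(0,1)}(z)\,dz.$$
Set $b=2k+2-2s+s/4$. Since $b+s/4$ is admissible, Lemma 3.1 shows that $\int_{\{x\in B_\rho\}}e(Z)^{-b}d|\nu^1|<\infty$. Moreover,
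$$\int_{\partial\Omega}|Z-p|^{-b-N+1}d\mathcal H^{N-1}(p)\le Ce(Z)^{-b}.$$
By Fubini's theorem, for a.e. $p\in\Sigma_\rho$,
$$|\nu^1|(\{|Z-p|<r\})\le C_p\,r^{m+N-2s+s/4}\quad\text{for all }r>0.\tag{6.1}$$

Fix such a $p$ which is also a differentiability point of the boundary and a Lebesgue point of $a_0$ and of $\mathbf n$. Define
$$u_\lambda(y)=\lambda^{-m}u(p+\lambda y),\qquad\nu_\lambda(E)=\lambda^{2s-N-m}\nu(p+\lambda E).$$
Then $u_\lambda=\int K\,d\nu_\lambda$, and
$$|\nu_\lambda|(\{|Z|<r\})\le C_pr^{m+N-2s+s/4}\quad\text{for }r\ge1,\ \lambda\le1.\tag{6.2}$$
By (6.1), the rescalings of $\nu^1$ tend to zero locally. Hence $\nu_\lambda$ converges vaguely to a multiple $\nu_\infty$ of $\mathcal H^{N-1}|_{\mathbf n(p)^\perp}\otimes z^{2k+1-2s}dz$.

Use the decomposition in the proof of Lemma 3.3, with $n=m+1$. By (6.2), the polynomial parts are bounded, and the contribution of $\{|Z|>L\}$ to the remaining part is uniformly small for large $L$. Since $Z\mapsto K(\cdot,Z)$ is continuous into $L^1_{\rm loc}$, the family $\{u_\lambda\}$ is precompact in $L^1_{\rm loc}(\mathbb R^N)$.

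Every limit $v$ as $\lambda\to0^+$ vanishes on $\{y\cdot\mathbf n(p)<0\}$. For $\phi\in C_c^\infty(\mathbb R^N)$ and $|\alpha|=m+1$, the function $\Psi(Z)=\int K(y,Z)\partial^\alpha\phi(y)\,dy$ is continuous and $O(|Z|^{2s-N-m-1})$ at infinity. By (6.2),
$$\int v\,\partial^\alpha\phi\,dy=\int\Psi\,d\nu_\infty.$$
Two limits therefore differ by a polynomial vanishing on a half-space, so they coincide. The same argument applies to $v$ and its translates parallel to $\mathbf n(p)^\perp$, because $\nu_\infty$ is invariant under these translations.

Thus $u_\lambda\to v$ as $\lambda\to0^+$, and $v$ depends only on $y\cdot\mathbf n(p)$. As a limit of the whole family, $v$ is homogeneous of degree $m$. Hence $v=a(p)(y\cdot\mathbf n(p))_+^m$.

Finally, suppose that $a=0$ on a set of positive $|\mu_k|$-measure. By Egorov's theorem, there is $S\Subset\Sigma$ with $|\mu_k|(S)>0$ on which $\int_{B_r(p)}|u|=o(r^{N+m})$ uniformly. The $r$-neighbourhood of $S$ is covered by $Cr^{1-N}$ balls of radius $2r$ centred on $S$. Therefore $\int_{\{d_S<r\}}|u|=o(r^{m+1})$, contradicting Lemma 3.2. So $a\ne0$ at $|\mu_k|$-almost every point, and these points form a set of positive surface measure. ∎

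## Appendix A. Proof of Proposition 4.1

Identify $\mathbb R^N\setminus\{0\}$, with the measure $dx/|x|^N$, with the cylinder $\mathbb R\times\mathbb S^{N-1}$. Set
$$\psi=|x|^{2s-q}\phi,\qquad v=|y|^{-q}\int K_n(y,x)\phi(x)\,dx.$$
Then (4.1) reads $\|v\|_{L^P}\le C_0\|\psi\|_{L^{P'}}$ on the cylinder. By (2.5)–(2.6), the map $\psi\mapsto v$ has an integrable kernel. It commutes with dilations and rotations.

Let $Y_l$ be a spherical harmonic of degree $l$. The classical formula for the Fourier transform of homogeneous functions [18, Chapter IV] gives, for $2s-N<\operatorname{Re}w<0$ and $|y|=1$,
$$\int K(y,x)|x|^{w-2s}Y_l\big(\tfrac x{|x|}\big)dx=M_l(w)Y_l(y),$$
where
$$M_l(w)=4^{-s}\,\frac{\Gamma(\frac{l-w}2)}{\Gamma(\frac{l-w}2+s)}\cdot\frac{\Gamma(\frac{l+w+N}2-s)}{\Gamma(\frac{l+w+N}2)}.$$

Split the integral at $|x|=2$. In the outer part, write $K$ as $K_n$ plus its Taylor terms. The term of degree $j<n$ contributes a multiple of
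$$\int_2^\infty\rho^{w-j-1}d\rho=\frac{2^{w-j}}{j-w}.$$
For $\operatorname{Re}w>n-1$, the last expression equals $-\int_0^2\rho^{w-j-1}d\rho$. By analytic continuation, the formula therefore holds for $n-1<\operatorname{Re}w<n$ with $K_n$ in place of $K$. So the map $\psi\mapsto v$ multiplies $|x|^{i\zeta}Y_l$ by $M_l(q+i\zeta)$.

For $w=q+i\zeta$, the number $a=(l-w)/2$ has distance at least $1/4$ from the integers. If $\operatorname{Re}a>0$, Stirling's formula bounds $|\Gamma(a)/\Gamma(a+s)|$ by a constant. If $\operatorname{Re}a<0$, the same bound follows from
$$\frac{\Gamma(a)}{\Gamma(a+s)}=\frac{\sin\pi(a+s)}{\sin\pi a}\cdot\frac{\Gamma(1-a-s)}{\Gamma(1-a)}.$$
By Stirling's formula again, the second quotient in $M_l$ has modulus at most $C(1+|l+w|)^{-s}$. Hence, uniformly in $n$,
$$|M_l(q+i\zeta)|\le C(1+l+|\zeta|)^{-s}.$$
The map $\psi\mapsto v$ is thus bounded from $H^{-s/2}$ to $H^{s/2}$ on the cylinder, uniformly in $n$. The Sobolev embedding $H^{s/2}\subset L^P$ and its dual give (4.1). ∎

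## References

[1] V. Adolfsson, L. Escauriaza, *$C^{1,\alpha}$ domains and unique continuation at the boundary*, Comm. Pure Appl. Math. 50 (1997).

[2] V. Adolfsson, L. Escauriaza, C. Kenig, *Convex domains and unique continuation at the boundary*, Rev. Mat. Iberoamericana 11 (1995).

[3] Yu. Brudnyi, M. Ganzburg, *On an extremal problem for polynomials in $n$ variables*, Math. USSR-Izv. 7 (1973).

[4] Y. Cai, C. Jeznach, A. Pacati, C. Puliatti, *Sharp quantitative propagation of smallness from the boundary in $C^1$ domains*, arXiv:2612.37415.

[5] K. L. Chung, Z. Zhao, *From Brownian Motion to Schrödinger's Equation*, Springer, 1995.

[6] B. Dahlberg, *Estimates of harmonic measure*, Arch. Rational Mech. Anal. 65 (1977).

[7] A. De Luca, V. Felli, G. Siclari, *Strong unique continuation from the boundary for the spectral fractional Laplacian*, arXiv:2301.11677.

[8] A. De Luca, V. Felli, S. Vita, *Strong unique continuation and local asymptotics at the boundary for fractional elliptic equations*, Adv. Math. 400 (2022).

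[9] A. De Luca, V. Felli, S. Vita, *Unique continuation from conical boundary points for fractional equations*, arXiv:2405.12718.

[10] A. De Luca, V. Felli, S. Vita, *Edge asymptotics for weighted Robin equations on cylinders with applications to spectral fractional Laplacians*, arXiv:2607.29547.

[11] M. M. Fall, V. Felli, *Unique continuation property and local asymptotics of solutions to fractional elliptic equations*, Comm. Partial Differential Equations 39 (2014).

[12] T. Ghosh, G. Uhlmann, *The Calderón problem for nonlocal operators*, arXiv:2110.09265.

[13] D. Jerison, C. Kenig, *Unique continuation and absence of positive eigenvalues for Schrödinger operators*, with an appendix by E. M. Stein, Ann. of Math. 121 (1985).

[14] F.-H. Lin, *Nodal sets of solutions of elliptic and parabolic equations*, Comm. Pure Appl. Math. 44 (1991).

[15] H. Prasad, *Strong unique continuation for fractional Schrödinger operators*, arXiv:2608.30232.

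[16] A. Rüland, *Unique continuation for fractional Schrödinger equations with rough potentials*, Comm. Partial Differential Equations 40 (2015).

[17] I. Seo, *Unique continuation for fractional Schrödinger operators in three and higher dimensions*, Proc. Amer. Math. Soc. 143 (2015).

[18] E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.

[19] P. R. Stinga, J. L. Torrea, *Extension problem and Harnack's inequality for some fractional operators*, Comm. Partial Differential Equations 35 (2010).

[20] X. Tolsa, *Unique continuation at the boundary for harmonic functions in $C^1$ domains and Lipschitz domains with small constant*, Comm. Pure Appl. Math. 76 (2023).

[21] H. Yu, *Unique continuation for fractional orders of elliptic equations*, Ann. PDE 3 (2017).
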